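# WEDGE EXTENSION ON GLOBALLY MINIMAL MANIFOLDS BY MEANS OF ONE THIN DISC

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $M$ be a generic submanifold of $\mathbf C^n$. Tumanov ([Tu1], [Tu2]) proved that CR functions extend holomorphically to a wedge at every minimal point of $M$. Trépreau [Tr] conjectured that it is enough for the point to lie in an open CR-orbit, and this was established by Merker [Me] and by Jöricke [Jö]. Merker combines Tumanov's local theorem, his propagation theorem [Tu3] and the edge-of-the-wedge theorem [Ay]. Jöricke deforms $M$ so as to create minimal points. The simplest proof known to us is Porten's, presented in [MP, Part V, §4]. It treats the local and the global theorems together, using families of small Bishop discs in Hölder classes.

In this paper we obtain the wedge from one long disc and its small perturbations. We use no local extension theorem, no propagation theorem, no deformation of $M$, no edge-of-the-wedge theorem and no Hölder estimates. Apart from textbook analysis, the only result quoted is the orbit theorem for real vector fields.

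The *CR-orbit* of a point is the set of points joined to it by finite chains of integral curves of $C^1$ sections of $T^cM=TM\cap iTM$. The manifold is *globally minimal* at $p_0$ if the orbit of $p_0$ is a neighborhood of $p_0$ in $M$. A *wedge of edge $M$ at $p$* is a set $\{Z\in\mathcal U:\rho(Z)\in\Gamma\}$. Here $\mathcal U$ is a neighborhood of $p$ in $\mathbf C^n$, $\rho:\mathcal U\to\mathbf R^d$ is a defining map for $M$, and $\Gamma$ is a nonempty open convex cone. We prove the main theorem of [Me] in the following form (Theorem 3.3): *if $M$ is of class $C^2$ and globally minimal at $p_0$, then at every point of the orbit of $p_0$ there is a wedge to which all continuous CR functions on $M$ extend holomorphically.* The class assumed in [Me] and [MP] is $C^{2,\alpha}$.

The proof rests on three observations.

1. A variation of a disc parametrized by the upper half-plane can be divided by the coordinate $\zeta$. This turns freedom of the boundary value at $0$ into freedom of the direction at $\infty$, and so gives a wedge (Proposition 1.3).
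2. A disc parametrized by an ellipse of width $\varepsilon$ satisfies the differential equation of complex tangential curves up to $O(\varepsilon)$ (Lemma 1.4). Hence discs can follow such curves over any distance.
3. After replacing $M$ by $\mathbf C\times M$, any curve fits into a single chart, in which the Baouendi–Treves approximation formula works (section 2).

**Remark.** Attached discs go back to Bishop [Bi], and the treatment of his equation in Sobolev spaces is classical (cf. [Co]). The idea of comparing the value of a disc at one boundary point with its direction at another is Tumanov's ([Tu1]; see also [BRT]). So is the idea of thin discs stretched along a complex tangential curve, which he used for a Morera theorem [Tu4]. Lemma 2.1 is the argument of [BT], carried out in a long tube. We do not discuss orbits that are not open ([Me], Theorem 3.6).

## §1. Analytic discs attached to a graph.

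Write the points of $\mathbf C^N=\mathbf C^m\times\mathbf C^d$ as $Z=(w,z)$ with $z=x+iy$, and put $\hat Z=(w,x)$. Throughout this section, $h:\mathbf C^m\times\mathbf R^d\to\mathbf R^d$ is a $C^2$ map with compact support such that
$$|dh|\le 1/2$$
in the Euclidean operator norm. We set
$$\rho=y-h(w,x),\qquad \Sigma=\{\rho=0\}.$$
The letter $C$ denotes constants that depend only on $h$. The matrix $\rho_z=(\mathrm{Id}-ih_x)/2i$ has a bounded inverse. So $\Sigma$ is generic, and $T^c\Sigma$ is given by $\dot z=\Lambda\dot w$, where $\Lambda=-\rho_z^{-1}\rho_w$ is bounded and Lipschitz on $\mathbf C^N$.

A *disc attached to $\Sigma$* is a continuous map of a closed Jordan domain of the Riemann sphere into $\mathbf C^N$ that is holomorphic inside and sends the boundary into $\Sigma$.

Let $\Pi$ be the upper half-plane, $H^2$ its Hardy space, and $\mathcal H$ the space of functions in $H^2$ whose boundary values lie in the Sobolev space $W^{1,2}(\mathbf R)$. Functions may be vector-valued. Elements of $\mathcal H$ are continuous on $\overline\Pi\cup\{\infty\}$ and vanish at $\infty$. Let $\mathcal R\subset\mathcal H$ consist of the functions that are holomorphic near $\overline\Pi\cup\{\infty\}$ and vanish at $\infty$.

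We normalize the Hilbert transform $T$ so that, for real $x,y\in L^2(\mathbf R)$, one has $x+iy\in H^2$ if and only if $x=Ty$. It preserves the $L^2$ norm $\|\cdot\|$ and commutes with differentiation.

**Lemma 1.1.** *For $q\in\Sigma$ and $w\in\mathcal H$ there is a unique $u=u(q,w)\in\mathcal H$ with first component $w$ such that $q+u$ is attached to $\Sigma$. The map $(q,w)\mapsto u$ is of class $C^1$. If $V\in H^2$ has first component $\dot w\in\mathcal H$ and $d\rho(q+u)V=0$ almost everywhere on $\mathbf R$, then $V=\partial_wu(q,w)\,\dot w$.*

**Proof.** With $u=(w,x+iy)$, the condition on $u$ is Bishop's equation
$$x=Ty,\qquad y=h(\hat q+(w,x))-h(\hat q).$$
The map $x\mapsto Ty$ is a contraction of $L^2$. It preserves the set $\{x\in W^{1,2}:\|x'\|\le\|w'\|\}$, which is closed in $L^2$. This gives existence and uniqueness.

Since $dh$ is $C^1$ with compact support, $dh(\hat q+(w,x))-dh(\hat q)$ depends continuously on $(\hat q,w,x)$ in the Banach algebra $W^{1,2}$. Hence $y$ is a $C^1$ function of $(\hat q,w,x)$ with values in $W^{1,2}$. Its derivative in $x$ is multiplication by $b=h_x(\hat q+(w,x))$, where $|b|\le1/2$ and $b'\in L^2$.

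Give $W^{1,2}$ the equivalent norm $\|a\|_\kappa=\|a\|+\kappa\|a'\|$. From $\sup|a|^2\le2\|a\|\|a'\|$ we get $\sup|a|\le\kappa^{-1/2}\|a\|_\kappa$, and therefore
$$\|T(ba)\|_\kappa\le\big(\tfrac12+\sqrt\kappa\,\|b'\|\big)\|a\|_\kappa .$$
Taking $\kappa$ small shows that $\mathrm{Id}-Tb$ is invertible. The implicit function theorem then shows that $u$ is $C^1$.

Finally, $V$ and $\partial_wu\,\dot w$ are both annihilated by $d\rho(q+u)$ on $\mathbf R$. Their difference thus has the form $(0,a+iba)$ with $a\in L^2$ real. Then $a=T(ba)$, so $a=0$. ∎

The direction in which the disc leaves $\Sigma$ at $q$ is measured by
$$\nu(q,w)=\frac1\pi\int_{\mathbf R}d\rho(q)\,u(\xi)\,d\xi\in\mathbf R^d,\qquad u=u(q,w).$$

**Lemma 1.2.** *The map $\nu$ is well defined, continuous, and of class $C^1$ in $w$. As $s\to+\infty$,*
$$u(is)\to0,\qquad s\,\rho(q+u(is))\to\nu(q,w),$$
*uniformly on compact subsets of $\Sigma\times\mathcal H$. If $V=\partial_wu\,\dot w$, then*
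$$\partial_w\nu\,\dot w=\lim_{s\to+\infty}s\,d\rho(q)V(is).$$

**Proof.** The Taylor remainder $R(q,u)=\rho(q+u)-\rho(q)-d\rho(q)u$ is $O(|u|^2)$. Since $d^2\rho$ is bounded and uniformly continuous, $R$ defines a continuous map $\Sigma\times\mathcal H\to L^1(\mathbf R)$ which is $C^1$ in $u$. On $\mathbf R$ we have $d\rho(q)u=-R(q,u)$. So $d\rho(q)u$, as an element of $L^1$, is continuous in $(q,w)$ and $C^1$ in $w$, with derivative $d\rho(q)V$.

For $U=d\rho(q)u$ or $U=d\rho(q)V$, Poisson's formula gives
$$sU(is)=\frac1\pi\int\frac{s^2}{s^2+\xi^2}\,U(\xi)\,d\xi\longrightarrow\frac1\pi\int U(\xi)\,d\xi ,$$
uniformly for $U$ in a compact subset of $L^1$.

It remains to see that $s|u(is)|^2\to0$ uniformly on compact sets, which disposes of the remainder $R(q,u(is))$. By Cauchy's formula,
$$\sqrt s\,u(is)=\frac1{2\pi i}\int\frac{\sqrt s}{\xi-is}\,u(\xi)\,d\xi ,$$
and these kernels are bounded in $L^2$ and tend weakly to $0$. ∎

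**Proposition 1.3.** *Let $D$ be open in $\Sigma$, and let $A=p+u(p,w)$ be a disc with boundary in $D$. Assume that*
$$\{(\partial_wu(p,w)\,\dot w)(0):\dot w\in\mathcal R\}=T_{A(0)}\Sigma. \tag{1}$$
*Then some wedge of edge $\Sigma$ at $p$ is covered by discs with boundaries in $D$.*

**Proof.** We first show that $\partial_w\nu(p,w)$ is onto. Let $v\in T_p\Sigma$. Differentiating $q+u(q,w)$ at $q=p$ in the direction $v$ gives an element of $v+\mathcal H$. Its first component is constant, and on $\mathbf R$ it is tangent to $\Sigma$ along $A$. By (1), we can subtract some $\partial_wu\,\dot w$, $\dot w\in\mathcal R$, so as to obtain $V\in v+\mathcal H$ with
$$V(0)=0,\qquad V(\infty)=v,\qquad d\rho(A)V=0\ \text{ on }\mathbf R .$$

Put $\tilde V(\zeta)=V(\zeta)/\zeta$. By Hardy's inequality, $\tilde V|_{\mathbf R}\in L^2$. It is then the $L^2$ limit, as $\delta\downarrow0$, of the functions $V/(\zeta+i\delta)\in H^2$, so $\tilde V\in H^2$. The first component of $\tilde V$ lies in $\mathcal R$. Since $\zeta$ is real on the boundary, $d\rho(A)\tilde V=0$ there. By Lemmas 1.1 and 1.2, the range of $\partial_w\nu(p,w)$ contains
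$$\lim_{s\to+\infty}s\,d\rho(p)\frac{V(is)}{is}=-d\rho(p)(iv).$$
These vectors fill $\mathbf R^d$, because $\Sigma$ is generic.

Now choose a linear right inverse $\ell:\mathbf R^d\to\mathcal H$ of $\partial_w\nu(p,w)$, and put
$$\nu_0=\nu(p,w),\qquad A_{q,t}=q+u(q,w+\ell t).$$
By Lemma 1.2 we can choose $\delta>0$, then $\delta'>0$, then $s_0>0$, with the following property. For $|t|\le2\delta$, $|\hat q-\hat p|\le2\delta'$ and $s\ge s_0$, the boundary of $A_{q,t}$ lies in $D$, and
$$|\hat A_{q,t}(is)-\hat q|\le\delta',\qquad |s\rho(A_{q,t}(is))-\nu_0-t|\le\delta .$$
Suppose that $Z\in\mathbf C^N$ and $s\ge s_0$ satisfy
$$|\hat Z-\hat p|\le\delta',\qquad |s\rho(Z)-\nu_0|\le\delta. \tag{2}$$
Then the map
$$(\hat q,t)\longmapsto\big(\hat q+\hat Z-\hat A_{q,t}(is),\ \ t+s\rho(Z)-s\rho(A_{q,t}(is))\big)$$
sends the product of balls $\{|\hat q-\hat p|\le2\delta',\ |t|\le2\delta\}$ into itself. By Brouwer's theorem it has a fixed point, and at that point $Z=A_{q,t}(is)$.

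Let $\Gamma$ be the cone over an open ball contained in $\{|t-\nu_0|<\delta\}$ whose closure avoids $0$. Every $Z$ close enough to $p$ with $\rho(Z)\in\Gamma$ satisfies (2) for some $s\ge s_0$. ∎

We shall find discs with property (1) among those parametrized by thin ellipses. For $0<\varepsilon<1$ put
$$\psi(\tau)=\varepsilon^2\big(1-(\mathrm{Re}\,\tau)^2\big)-(\mathrm{Im}\,\tau)^2,\qquad\Omega_\varepsilon=\{\psi>0\}\subset\mathbf C .$$

**Lemma 1.4.** *Let $A=(w,z):\overline\Omega_\varepsilon\to\mathbf C^N$ be a disc attached to $\Sigma$, with $|w'|\le K$. Then*
$$|z'-\Lambda(A)w'|\le CK^2\varepsilon\quad\text{on }\Omega_\varepsilon .$$

**Proof.** Fix $a\in\Omega_\varepsilon$. Let $r$ be its distance to the boundary and $\omega$ the harmonic measure at $a$. Write $\|F\|_a^2=\int|F-F(a)|^2d\omega$.

The function $|\tau|^2+2\psi/(1+\varepsilon^2)$ is harmonic, and $|\nabla\psi|\le2\varepsilon$ on $\Omega_\varepsilon$. Hence
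$$\|\tau\|_a^2=\frac{2\psi(a)}{1+\varepsilon^2}\le4\varepsilon r .$$
Since $\Omega_\varepsilon$ is convex, it follows that $\|w\|_a^2\le4K^2\varepsilon r$.

The real part of $\int\sum_j(z_j-z_j(a))^2d\omega=0$ gives $\|x\|_a=\|y\|_a$. The mean $y(a)$ is the constant nearest to $y$ in $L^2(\omega)$, so
$$\|x\|_a^2=\|y\|_a^2\le\int|h(\hat A)-h(\hat A(a))|^2d\omega\le\tfrac14\big(\|w\|_a^2+\|x\|_a^2\big).$$
Therefore $\|A\|_a^2\le2\|w\|_a^2\le8K^2\varepsilon r$.

Consider the harmonic map
$$U=\rho(A(a))+d\rho(A(a))\,(A-A(a)).$$
On the boundary $\rho(A)=0$, so $|U|\le C|A-A(a)|^2$ there. A nonnegative harmonic function $P$ on $\Omega_\varepsilon$ satisfies Harnack's inequality $|\nabla P(a)|\le2P(a)/r$. We apply this to the Poisson integrals of the positive and negative parts of the components of $U$, and obtain
$$|\nabla U(a)|\le\frac Cr\int|U|\,d\omega\le\frac Cr\|A\|_a^2\le CK^2\varepsilon .$$
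At the point $a$ we have $\partial U/\partial\tau=\rho_ww'+\rho_zz'=\rho_z(z'-\Lambda w')$, and the lemma follows. ∎

**Definition 1.5.** Let $p$ be a point of a generic manifold $M$ of class $C^2$. A *regular family at $p$* is a family of $C^1$ curves $\gamma_t:[-1,1]\to M$, with $t$ near $0$ in $\mathbf R^{\dim M}$, such that:

- $\gamma_t(-1)=p$ and $\gamma_t'\in T^cM$;
- $\gamma_t(\sigma)$ and $\gamma_t'(\sigma)$ are continuous in $(t,\sigma)$;
- $t\mapsto\gamma_t(1)$ is a local $C^1$ diffeomorphism into $M$ at $0$.

**Proposition 1.6.** *Let $(\gamma_t)$ be a regular family at $p$ in $\Sigma$, and let $D\subset\Sigma$ be an open set containing the curve $\gamma_0$. Then some wedge of edge $\Sigma$ at $p$ is covered by discs with boundaries in $D$.*

**Proof.** After a change of parameters, $t$ runs over a ball $|t|\le2\delta$ of $\mathbf C^m\times\mathbf R^d$, all the curves lie in $D$, and
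$$\hat\gamma_t(1)=\hat\gamma_0(1)+t.$$
Write $\gamma_t=(w_t,z_t)$, so that $z_t'=\Lambda(\gamma_t)w_t'$.

Let $\eta>0$. By Weierstrass' theorem there is a $\mathbf C^m$-valued polynomial $P_t(\tau)$, in $\tau$ and the real coordinates of $t$, such that $P_t(-1)=0$ and $|P_t'-w_t'|\le\eta$ on $[-1,1]$ for $|t|\le2\delta$. Let $K$ be a bound for $|P_t'(\tau)|$ on $\{|\tau|\le1,\ |t|\le2\delta\}$.

Let $\phi:\Pi\to\Omega_\varepsilon$ be conformal, with $\phi(\infty)=-1$ and $\phi(0)=1$. By Schwarz reflection, $P_t\circ\phi\in\mathcal R$. Put
$$A_t=p+u(p,P_t\circ\phi),\qquad B_t=A_t\circ\phi^{-1}.$$
Lemma 1.4 applies to $B_t$. In particular $|B_t'|\le C(K+K^2)$ on $\Omega_\varepsilon$. On $[-1,1]$, the difference $e=B_t-\gamma_t$ satisfies
$$e(-1)=0,\qquad |e'|\le C_1(|e|+\eta+K^2\varepsilon),$$
where $C_1$ depends only on $h$ and on the family. By Gronwall's lemma, $|e|\le e^{2C_1}(\eta+K^2\varepsilon)$.

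Every point of $\overline\Omega_\varepsilon$ is within $\varepsilon$ of $[-1,1]$, and $K$ does not depend on $\varepsilon$. So if we choose first $\eta$ and then $\varepsilon$ small, all the discs $A_t$ have their boundaries in $D$, and
$$|\hat A_t(0)-\hat\gamma_0(1)-t|\le\delta\qquad(|t|\le2\delta).$$

By Brouwer's theorem, the image of the ball $|t|\le2\delta$ under $t\mapsto\hat A_t(0)$ contains a ball of radius $\delta$. This is a $C^1$ map between spaces of the same dimension. By Sard's theorem, its differential is invertible at some $t$ with $|t|\le2\delta$. The $t$-derivatives of $P_t\circ\phi$ belong to $\mathcal R$, so this disc $A_t$ satisfies (1). Proposition 1.3 concludes the proof. ∎

## §2. Approximation of CR functions along a curve.

A continuous function $f$ on a generic submanifold of $\mathbf C^N$ is CR exactly when the form $f\,dZ$ is closed on it in the sense of distributions. Here $dZ=dZ_1\wedge\dots\wedge dZ_N$.

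Keep the notation of section 1. Let $I$ be a compact segment of the $\mathrm{Re}\,w_1$ axis in $\mathbf C^m\times\mathbf R^d$. Let $I_r$ be its open $r$-neighborhood, and put $\Sigma_r=\{Z\in\Sigma:\hat Z\in I_r\}$.

**Lemma 2.1.** *Every continuous CR function $f$ on $\Sigma_5$ is a uniform limit on $\Sigma_1$ of entire functions.*

**Proof.** Parametrize $\Sigma$ by $\xi=(\mathrm{Re}\,w,x)\in\mathbf R^N$ and $v=\mathrm{Im}\,w$, so that $Z(\xi,v)=\xi+i(v,h)$. Regard $I$ as a subset of $\mathbf R^N$. Take a smooth function $\chi(\xi)$ equal to $1$ where $\mathrm{dist}(\xi,I)\le3$ and supported where $\mathrm{dist}(\xi,I)<4$. With $[Z]^2=\sum Z_j^2$, define for $|v|\le1$ the entire functions
$$G_k(Y,v)=(k/\pi)^{N/2}\int_{\mathbf R^N\times\{v\}}e^{-k[Z-Y]^2}\chi f\,dZ ,\qquad Y\in\mathbf C^N.$$
Let $Y=Z(\xi_0,v_0)\in\Sigma_1$. Since $|dh|\le1/2$,
$$\mathrm{Re}\,[Z(\xi,v)-Y]^2\ge\tfrac34|\xi-\xi_0|^2-\tfrac54|v-v_0|^2. \tag{3}$$

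First take $v=v_0$ and substitute $\xi=\xi_0+\eta/\sqrt k$. By (3) and the uniform continuity of $\chi f$ and $\partial_\xi Z$, we have, uniformly in $Y$,
$$G_k(Y,v_0)\longrightarrow f(Y)\,\pi^{-N/2}\int_{\mathbf R^N} e^{-[J\eta]^2}\det J\,d\eta=f(Y).$$
Here $J=\partial_\xi Z(\xi_0,v_0)=\mathrm{Id}+iS$, with $S$ real and $|S|\le1/2$. To justify the last equality, replace $J$ by $\mathrm{Id}+\mu S$. The integral is then holomorphic for $|\mathrm{Re}\,\mu|+|\mathrm{Im}\,\mu|<2$, and equals $\pi^{N/2}$ for real $\mu$.

Next, the continuous form $e^{-k[Z-Y]^2}f\,dZ$ is closed. Stokes' formula applies to it, by mollification in $(\xi,v)$, and gives
$$G_k(Y,v_0)-G_k(Y,0)=\pm(k/\pi)^{N/2}\int_{\mathbf R^N\times[0,v_0]}e^{-k[Z-Y]^2}f\,d\chi\wedge dZ .$$
On the support of the integrand, $|\xi-\xi_0|\ge2$ and $|v-v_0|\le1$. By (3), the difference is $O(k^{N/2}e^{-k})$ uniformly in $Y$. Thus $G_k(\cdot,0)\to f$ uniformly on $\Sigma_1$. ∎

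We now show that, with one more variable, every curve lies in such a tube. Let $M\subset\mathbf C^n$ be generic of class $C^2$ and codimension $d$. Take $N=n+1$, and write the points of $\mathbf C^N$ as $(\tau,Y)$, where $\tau=w_1$ and $Y=(\tilde w,z)\in\mathbf C^{n-d}\times\mathbf C^d$.

**Proposition 2.2.** *Let $\gamma:[-1,1]\to M$ be continuous. There exist $\lambda>0$, a graph $\Sigma\subset\mathbf C^{n+1}$ as in section 1, and a map*
$$\Psi(\tau,Y)=(\tau,\ g(\tau)+E(\tau)Y),$$
*biholomorphic near $\Sigma_5$, where $I=[-\lambda,\lambda]\times\{0\}$, such that:*

*(a) $\Psi(\Sigma_5)$ is an open subset of $\mathbf C\times M$;*

*(b) $\Psi(\Sigma_1)$ contains the curve $\sigma\mapsto(\lambda\sigma,\gamma(\sigma))$.*

**Proof.** Fix an open set $\mathcal U\subset\mathbf C^n$ in which $M$ is a closed submanifold, and let $Q=\{|(\tilde w,x)|\le7,\ |y|\le1\}$. Call a complex affine automorphism $L$ of $\mathbf C^n$ *flat* if $L(Q)\subset\mathcal U$ and $Q\cap L^{-1}(M)$ is a $C^2$ graph
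$$y=h_L(\tilde w,x),\qquad |(\tilde w,x)|\le7,$$
with $|h_L|<1/6$ and $|dh_L|<1/6$. By compactness of $Q$ and the implicit function theorem, flatness is an open condition, and $h_L(\tilde w,x)$ is $C^2$ in $(L,\tilde w,x)$.

Choose a continuous complex frame of $T^cM$ along $\gamma$, and complete it by $d$ continuous vectors spanning $TM/T^cM$. Since $M$ is generic, these are the columns of a matrix $E_0(\sigma)\in GL_n(\mathbf C)$, which maps $\{y=0\}$ onto $T_{\gamma(\sigma)}M$. As the curve is compact, there is a small $r>0$ such that $Y\mapsto\gamma(\sigma)+rE_0(\sigma)Y$ is flat for every $\sigma$.

Approximate $\gamma$ and $rE_0$ uniformly by polynomials $g_1$ and $E_1$, and put $L_\tau Y=g_1(\tau)+E_1(\tau)Y$. If the approximation is good enough, $L_\sigma$ is flat and $|L_\sigma^{-1}\gamma(\sigma)|<1$ for all $\sigma\in[-1,1]$. Then $L_\tau$ is flat for all $\tau$ in a compact neighborhood of $[-1,1]$ in $\mathbf C$. Set
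$$\Psi(\tau,Y)=(\tau,L_{\tau/\lambda}Y),\qquad h_0(\tau,\tilde w,x)=h_{L_{\tau/\lambda}}(\tilde w,x).$$
For large $\lambda$, the function $h_0$ is defined on $I_7$, and its first derivatives in $\tau$ are $O(1/\lambda)$. So we may assume $|h_0|\le1/6$ and $|dh_0|\le1/3$.

Take a smooth $\chi$ with compact support in $I_7$, equal to $1$ on $I_5$, with $0\le\chi\le1$ and $|d\chi|\le1$. Then $h=\chi h_0$ satisfies $|dh|\le1/2$, and its graph $\Sigma$ has property (a). Property (b) follows from $|L_\sigma^{-1}\gamma(\sigma)|<1$ and the flatness of $L_\sigma$. ∎

## §3. Open orbits and wedges.

Let $M\subset\mathbf C^n$ be generic of class $C^2$. If $X$ is a local $C^1$ section of $T^cM$, we write $X^t$ for its flow. A *composed flow* is a finite composition of such maps. We recall the orbit theorem, due to Sussmann [Su] and Stefan [St]; the latter paper covers vector fields of class $C^1$.

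**Theorem 3.1.** *The CR-orbit of $p$ is a connected, second countable, immersed $C^1$ submanifold of $M$. Its tangent space at $p$ is spanned by the vectors $(\Phi_*X)(p)$, where $X$ is a local $C^1$ section of $T^cM$ and $\Phi$ is a composed flow.*

**Lemma 3.2.** *If the CR-orbit of $p$ has an interior point, there is a regular family at $p$.*

**Proof.** The orbit has positive measure, so its dimension is $k=\dim M$. Choose a basis $(\Phi_{j*}X_j)(p)$, $1\le j\le k$, of $T_pM$. Then
$$F(t)=(\Phi_kX_k^{t_k}\Phi_k^{-1})\cdots(\Phi_1X_1^{t_1}\Phi_1^{-1})(p)$$
is a local $C^1$ diffeomorphism at $t=0$.

The point $F(t)$ is reached from $p$ by following fixed sections $Y_1,\dots,Y_l$ of $T^cM$ for times $a_1(t),\dots,a_l(t)$ that are affine in $t$. Cut $[-1,1]$ into $l$ intervals. On the $j$-th one, choose a continuous function $\beta_j\ge0$ of integral $1$ that vanishes at both ends. Starting from $\gamma_t(-1)=p$, solve $\gamma_t'=a_j(t)\beta_j\,Y_j(\gamma_t)$ on the successive intervals. The resulting curves are $C^1$ and end at $F(t)$, and they form a regular family. ∎

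We can now prove the main result.

**Theorem 3.3.** *Let $M$ be a generic submanifold of $\mathbf C^n$ of class $C^2$, globally minimal at $p_0$. For every point $p$ of the CR-orbit of $p_0$ there is a wedge $\mathcal W$ of edge $M$ at $p$ such that*

*$(*)$ every continuous CR function on $M$ has a holomorphic extension to $\mathcal W$, continuous up to the edge.*

**Proof.** The points $p$ and $p_0$ have the same orbit, so Lemma 3.2 gives a regular family $(\gamma_t)$ at $p$. Apply Proposition 2.2 to $\gamma_0$. The curves
$$\sigma\longmapsto\big(\lambda\sigma+t_0(1+\sigma),\ \gamma_t(\sigma)\big),\qquad t_0\in\mathbf C,$$
form a regular family at $(-\lambda,p)$ in $\mathbf C\times M$. For small $(t_0,t)$, the map $\Psi^{-1}$ carries them to a regular family in $\Sigma_1$ at $p^*=\Psi^{-1}(-\lambda,p)$. By Proposition 1.6, there is a wedge
$$\mathcal W^*=\{Z\in\mathcal U^*:\rho(Z)\in\Gamma\}$$
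at $p^*$ that is covered by discs with boundaries in $\Sigma_1$.

Write $L=g(-\lambda)+E(-\lambda)(\cdot)$ and $j(Z)=(-\lambda,L^{-1}Z)$ for $Z\in\mathbf C^n$. Near $p$, the map $\rho\circ j$ is a defining map for $M$. After shrinking $\mathcal U^*$, the set $\mathcal W=j^{-1}(\mathcal W^*)$ is therefore a wedge of edge $M$ at $p$.

Let $f$ be a continuous CR function on $M$. Then
$$f^*(\tau,Y)=f\big(g(\tau)+E(\tau)Y\big)$$
is a continuous CR function on $\Sigma_5$. By Lemma 2.1, there are entire functions converging to $f^*$ uniformly on $\Sigma_1$. By the maximum principle on the discs, they converge uniformly on $\Sigma_1\cup\mathcal W^*$. The limit $F$ is continuous on this set, holomorphic in $\mathcal W^*$, and equal to $f^*$ on $\Sigma_1$. Thus $F\circ j$ is the required extension of $f$ to $\mathcal W$. ∎

If $M$ is minimal at $p$, then every open neighborhood of $p$ in $M$ is globally minimal at $p$. So Theorem 3.3 also contains Tumanov's local theorem.
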